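\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\mc}{\mathcal}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Lip}{\mathrm{Lip}}
\newcommand{\Mstr}{M_{\mathrm{str}}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{openproblem}{Open Problem}
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]

\begin{document}

\title[Lipschitz fields of curves and surfaces]{Maximal operators and singular integrals along Lipschitz fields of curves and surfaces in higher codimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the local maximal operator along the variable curves $(t,\kappa_2t^2,\kappa_2\kappa_3t^3,\dots,\kappa_2\cdots\kappa_nt^n)$ is bounded on $L^p(\R^n)$, for all $n$ and all $p>1$, when the curvatures $\kappa_j$ are bounded Lipschitz functions of the base point. They are allowed to vanish. We also bound maximal and maximally truncated singular Radon transforms along Lipschitz fields of finite type submanifolds with constant osculating flag, in any dimension and codimension. Consequently, differentiation of $L^p$ functions and convergence of the Hilbert transform hold almost everywhere along $(t,u_2t^2,\dots,u_nt^n)$ for arbitrary Lipschitz coefficients. The tools are a Lipschitz change of variables, induction on the number of coordinates, lacunary sectors and an averaging lemma.
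\end{abstract}

\maketitle

\section{Introduction}

We study differentiation and singular integration along a curved submanifold of $\R^n$ whose dependence on the base point is no better than Lipschitz. The model case is the \emph{variable moment curve}
\begin{equation}\label{moment}
\Gamma(x,t)=\big(t,u_2(x)t^2,\dots,u_n(x)t^n\big).
\end{equation}

In general, let $\Gamma(x,t)\in\R^n$ be defined for $x\in\R^n$ and for $t$ near the origin of $\R^k$, with $\Gamma(x,0)=0$. Let $K\in C^1(\R^k\setminus\{0\})$ satisfy $|K(t)|+|t||\nabla K(t)|\le 2|t|^{-k}$ and have integral zero on every annulus centered at the origin. The operators of interest are
\begin{itemize}
\item the \textbf{maximal operator along $\Gamma$},
\[
\mc M_{\Gamma,\varepsilon_0}f(x)=\sup_{0<\varepsilon<\varepsilon_0}\varepsilon^{-k}\int_{|t|<\varepsilon}|f(x-\Gamma(x,t))|\,dt;
\]
\item the \textbf{maximally truncated singular integral along $\Gamma$},
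\[
\mc H^*_{\Gamma,\varepsilon_0}f(x)=\sup_{0<\varepsilon<\varepsilon_0}\Big|\int_{\varepsilon<|t|<\varepsilon_0}f(x-\Gamma(x,t))K(t)\,dt\Big|.
\]
\end{itemize}

For Lipschitz fields of straight lines, such operators are the subject of conjectures of Zygmund and Stein. The curved problem \eqref{moment} was solved in the plane by Guo, Hickman, Lie and Roos \cite{GHLR} for the maximal operator, and by Di Plinio, Guo, Thiele and Zorin-Kranich \cite{DGTZ} for the Hilbert transform. For $n\ge3$ and independently varying Lipschitz coefficients we know of no earlier result, even on the differentiation of bounded functions. We settle the almost everywhere questions for \eqref{moment} in all dimensions, and prove two $L^p$ theorems.

The first concerns the maximal operator and allows the curve to degenerate.

\begin{thm}\label{thm:max}
Let $n\ge2$ and let $\kappa_2,\dots,\kappa_n:\R^n\to\R$ be bounded and Lipschitz. Define $\Gamma$ by \eqref{moment} with $u_j=\kappa_2\cdots\kappa_j$. There is $\varepsilon_0>0$, depending only on $n$ and on upper bounds for $\|\kappa_j\|_\infty$ and $\|\kappa_j\|_{\Lip}$, such that
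\[
\|\mc M_{\Gamma,\varepsilon_0}f\|_p\le C_{p,n}\|f\|_p,\qquad 1<p\le\infty.
\]
\end{thm}

The second includes singular integrals and submanifolds of any dimension. Fix integers $d_1,\dots,d_n\ge1$. A map $\gamma:\R^n\times\{t\in\R^k:|t|\le1\}\to\R^n$, smooth in $t$, is a \emph{Lipschitz field of type $(d_1,\dots,d_n)$} if:
\begin{enumerate}
\item[(F1)] each $\partial_t^\beta\gamma$ is bounded, and is Lipschitz in $x$ uniformly in $t$;
\item[(F2)] $\gamma_j(x,t)=P_j(x,t)+O(|t|^{d_j+1})$, where $P_j(x,\cdot)$ is a homogeneous polynomial of degree $d_j$, and
\[
\inf_{x\in\R^n}\ \inf_{|\theta|=1}\ \sup_{|t|\le1}|\theta\cdot P(x,t)|>0.
\]
\end{enumerate}

\begin{thm}\label{thm:sing}
Let $\Gamma(x,t)=U(x)\gamma(x,t)$, where $\gamma$ is a Lipschitz field of type $(d_1,\dots,d_n)$ and $U(x)$ is an orthogonal matrix. Assume that either
\begin{enumerate}
\item[(a)] $U$ is constant, or
\item[(b)] all $d_j\le2$, and $\|U\|_{\Lip}$ is sufficiently small.
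\end{enumerate}
Then there is $\varepsilon_0>0$ such that
\[
\|\mc M_{\Gamma,\varepsilon_0}f\|_p+\|\mc H^*_{\Gamma,\varepsilon_0}f\|_p\le C_p\|f\|_p,\qquad 1<p<\infty.
\]
The constants and the threshold in \emph{(b)} depend on $\gamma$ only through $n$, $k$, the $d_j$ and the bounds in \emph{(F1)} and \emph{(F2)}.
\end{thm}

For almost everywhere convergence along polynomial maps, the lower bound in (F2) can be dropped.

\begin{cor}\label{cor:ae}
Let $\Gamma(x,t)=\sum_{\alpha\in\mc A}u_\alpha(x)t^\alpha w_\alpha$, where $\mc A$ is a finite set of nonzero multi-indices, the $w_\alpha\in\R^n$ are fixed vectors and the $u_\alpha:\R^n\to\R$ are arbitrary Lipschitz functions. If $f\in L^p_{\mathrm{loc}}(\R^n)$ with $p>1$, then for almost every $x$
\begin{gather*}
\lim_{\varepsilon\to0}\varepsilon^{-k}\int_{|t|<\varepsilon}|f(x-\Gamma(x,t))-f(x)|\,dt=0,\\
\lim_{\varepsilon,\varepsilon'\to0}\int_{\varepsilon<|t|<\varepsilon'}f(x-\Gamma(x,t))K(t)\,dt=0.
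\end{gather*}
In particular this holds for \eqref{moment} with any Lipschitz $u_2,\dots,u_n$.
\end{cor}

\begin{proof}
Cover $\R^n$ by countably many sets, on each of which every $u_\alpha$ either vanishes or stays in a fixed interval $\pm[2^a,2^{a+1}]$. The assertions at $x$ involve only the values $u_\alpha(x)$. To prove them on one such set, we may delete the vanishing terms and compose each other $u_\alpha$ with the nearest point map onto its interval. If no term remains there is nothing to prove. So assume $|u_\alpha|\sim1$ everywhere.

Put $\pi z=\sum_\alpha z_\alpha w_\alpha$ for $z\in\R^{\mc A}$. The fields $\gamma_x(z,t)=(u_\alpha(x+\pi z)t^\alpha)_{\alpha\in\mc A}$ satisfy (F1) and (F2) uniformly in $x$. Let $F_x(z)=f(x+\pi z)\one_{|z|\le C}$ with $C$ large. Then
\[
\mc M_{\Gamma,\varepsilon_0}f(x+\pi z)=\mc M_{\gamma_x,\varepsilon_0}F_x(z)\qquad\text{for }|z|\le1,
\]
and the same holds for $\mc H^*$. Applying Theorem \ref{thm:sing}(a) in $z$ and integrating in $x$, we see that both operators along $\Gamma$ are bounded on $L^p(\R^n)$ for $1<p<\infty$. The assertions are local and hold for $f\in C_c^\infty$, so they follow by density.
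\end{proof}

\begin{rem}
In its Frenet frame, the $j$-th coordinate of a smooth curve begins with $t^j/j!$ times the product of its first $j-1$ curvatures. This explains the form of the coefficients in Theorem \ref{thm:max}. Likewise, every germ of finite type has the form (F2) in suitable linear coordinates. Case (a) of Theorem \ref{thm:sing} asks that the osculating flag at $t=0$ be independent of $x$. In case (b) the flag may rotate.
\end{rem}

\begin{rem}
H\"older continuity does not suffice in either theorem. Near $z_i=(r,r^2,\dots,r^n)$, where $r=2^{-i}$, put
\[
u_j(x)=1+\chi\big((x-z_i)/h_i\big)\big(x_jx_1^{-j}-1\big),
\]
and put $u_j=1$ elsewhere. Here $\chi\in C_c^\infty$ equals $1$ on the unit ball. If $h_i\to0$ fast enough, then $1/2\le u_j\le2$ and $u_j\in C^\sigma$ for all $\sigma<1$. Every curve $x-\Gamma(x,\cdot)$ with $|x-z_i|<h_i$ meets the origin at time $x_1$. Testing on small balls about the origin shows that $\mc M_{\Gamma,\varepsilon_0}$ is unbounded on $L^p$ for all $p<n$ and all $\varepsilon_0>0$.
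\end{rem}

\subsection{Historical Background}

The translation invariant theory is presented by Stein and Wainger in \cite{SW78}. Christ, Nagel, Stein and Wainger \cite{CNSW} extended it to families that are smooth in $(x,t)$ and satisfy a curvature condition. For real analytic families that condition is unnecessary, see Bourgain \cite{Bo} and Stein and Street \cite{SS}. Convex planar curves with doubling slope were treated by Carlsson et al.\ \cite{CCC}, and variable families of them by Seeger and Wainger \cite{SeW}.

At Lipschitz regularity, most of the work concerns the plane. For straight lines we refer to Lacey and Li \cite{LL} and to Bateman and Thiele \cite{BT}. A recent preprint of OpenAI \cite{OAI} proves $L^2$ bounds for the Hilbert transform along a planar Lipschitz vector field. For the parabolas $(t,u(x)t^2)$, Marletta and Ricci \cite{MR} bounded the maximal operator for $p>2$ and measurable $u$. The Lipschitz results of \cite{GHLR,DGTZ} reach all $p>1$. For other non-flat planar curves, see Lie \cite{Lie} and Liu, Song and Yu \cite{LSY}.

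The proofs in \cite{GHLR,DGTZ} start from a local smoothing estimate that controls an arbitrary measurable coefficient. For curves in $\R^n$, the maximal operator with \emph{one} dilation parameter is now understood, see Ko, Lee and Oh \cite{KLO} and Gan, Oh and Shin \cite{GOS}. However, one-parameter local smoothing yields at most $2/p$ derivatives, whereas Sobolev embedding in the $n-1$ coefficients of \eqref{moment} costs $(n-1)/p$. To our knowledge no $L^p$ bound with $p<\infty$ is available for general measurable coefficients when $n\ge3$.

\subsection{Comments on the main results}

Our starting point is the argument for $p\le2$ in \cite[Section 5]{GHLR}. It bounds each piece of the operator by the Lipschitz change of variables $x\mapsto x-\Gamma(x,t)$, and assembles the pieces by the interpolation method of Nagel, Stein and Wainger \cite{NSW}. We also use \cite[Lemma 2.1]{GHLR}, in which Minkowski's inequality removes a variable on which the coefficients do not depend.

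The main observation behind Theorem \ref{thm:max} is that these two devices can be merged. A frequency sector $|\xi_j|\sim2^m|\xi_i|$ is stationary only at the scale where the corresponding slope of the curve has size $2^{-m}$. Since the slope is Lipschitz, this scale is essentially constant on balls of radius $2^{-m}$. At that scale the last coordinate of the curve is $O(2^{-m})$, so taking $L^p$ norms over these balls removes it. The resulting induction replaces local smoothing, also when $n=2$. We combine the sectors by inclusion and exclusion, following Parcet and Rogers \cite{PR}. Local constancy of the dyadic size of a Lipschitz function is also exploited by Guo and Thiele \cite{GT}.

For Theorem \ref{thm:sing} we combine the change of variables with a regularized division by the symbol, as in the velocity averaging lemma of Golse, Lions, Perthame and Sentis \cite{GLPS}. A sublevel set condition on the directions plays a similar role in \cite{Bo}. At scale $r$ we obtain smoothing only up to an error $O(r^c)$, which is summable over the scales. The remaining almost orthogonality argument follows the scheme of \cite{CNSW}, in martingale form.

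We make no claim about the conjectures of Zygmund and Stein for straight lines. Without its smallness assumption, case (b) would include their planar versions, since $(x_1,x_2)\mapsto(x_1,x_2+x_1^2)$ maps nonvertical lines to parabolas. We also leave open the uniform version of Corollary \ref{cor:ae}.

\begin{openproblem}
Let $n\ge3$. Are $\mc M_{\Gamma,\varepsilon_0}$ and $\mc H^*_{\Gamma,\varepsilon_0}$ bounded on $L^p$, for small $\varepsilon_0$, when the coefficients in \eqref{moment} are arbitrary Lipschitz functions?
\end{openproblem}

For $\mc H^*$ we do not know this even for the coefficients of Theorem \ref{thm:max}. By scaling and a Fourier transform in $x_3$, a uniform bound for $n=3$ would imply the $L^2$ bound for the planar Pierce--Yung operator, due to Beltran, Guo and Hickman \cite{BGH} and to Hsu and Lie \cite{HL}.

\subsection{Further results}

Theorem \ref{thm:max} is a special case of a result that needs no smoothness in $t$. It applies, for instance, to piecewise linear curves.

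\begin{thm}\label{thm:rough}
Let $D\ge2$ and let $\rho_1,\dots,\rho_n:\R^n\times(0,\varepsilon_0]\to[-1,1]$ be Borel functions. Assume that for all $x,y,t$:
\begin{enumerate}
\item[(i)] $|\rho_j(x,t)-\rho_j(y,t)|\le|x-y|/(10n^2\varepsilon_0)$;
\item[(ii)] $\rho_j(x,\cdot)$ does not change sign, its absolute value is nondecreasing, and $|\rho_j(x,t)|\le D|\rho_j(x,t/2)|$;
\item[(iii)] $|\rho_j(x,t/D)|\le\frac12|\rho_j(x,t)|$ when $j\ge2$.
\end{enumerate}
Put $v_j=\rho_1\cdots\rho_j$ and $\Gamma_j(x,t)=\int_0^tv_j(x,s)\,ds$. Then for $1<p\le\infty$
\[
\Big\|\sup_{0<\varepsilon\le\varepsilon_0}\frac1\varepsilon\int_0^\varepsilon|f(x-\Gamma(x,t))|\,dt\Big\|_{L^p(dx)}\le C_{p,n,D}\|f\|_p.
\]
\end{thm}

To obtain Theorem \ref{thm:max}, apply this to $\Gamma(x,\pm t)$, with $D=2$, $\rho_1=\pm1$ and $\rho_j=\pm\frac{j}{j-1}\kappa_j(x)t$ for $j\ge2$.

Next, the regularity can be traded for a triangular structure. This extends the one-variable result \cite[Corollary 1.3]{GHLR}.

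\begin{cor}\label{cor:tri}
Suppose that each $u_j$ in \eqref{moment} is a measurable function of $x_1,\dots,x_{j-1}$ alone. Then for $1<p<\infty$
\[
\|\mc M_{\Gamma,\infty}f\|_p\le C_{p,n}\|f\|_p,
\]
with the constant of Theorem \ref{thm:max}. Any constant valid for all such $u_j$ is at least $(1+2^{-p})^{(n-1)/p}$.
\end{cor}

Thus the constant in Theorem \ref{thm:max} must grow at least exponentially with the dimension.

\medskip
\noindent\textbf{Structure of the paper.}
\begin{itemize}
\item Section \ref{sec:sector} sets up the induction and treats a single sector.
\item Section \ref{sec:rough} completes the proof of Theorem \ref{thm:rough}.
\item Section \ref{sec:sing} contains the proof of Theorem \ref{thm:sing}.
\item Section \ref{sec:tri} contains the proof of Corollary \ref{cor:tri}.
\item Appendix \ref{app} supplies the averaging lemma used in Section \ref{sec:sing}.
\end{itemize}

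\medskip
\noindent\textbf{Notation.} Constants implicit in $\lesssim$ and $\sim$ depend only on the Lebesgue exponents and on the data in the theorem being proved. The same is true of $c>0$, which may change from line to line. The maps $x\mapsto x-\Gamma(x,t)$ that we use preserve null sets in both directions. By the usual limiting arguments it therefore suffices to prove the theorems for $f\in C_c^\infty$.

\section{A single sector estimate}\label{sec:sector}

In this section and the next we assume the hypotheses of Theorem \ref{thm:rough}. Dilating $x$ and $t$ by the same factor, we arrange that $\varepsilon_0=1$. Any product of distinct $\rho_j$ then has Lipschitz constant at most $1/(10n)$ in $x$.

For $S\subset\{1,\dots,n\}$, let $\Gamma^S$ be obtained from $\Gamma$ by setting the coordinates outside $S$ equal to zero. Since $\|\Gamma^S(\cdot,t)\|_{\Lip}\le1/10$,
\begin{equation}\label{cov}
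x\mapsto x-\Gamma^S(x,t)\ \text{ is a bi-Lipschitz bijection with Jacobian}\sim1.
\end{equation}
Fix a finite set $\mc R\subset\{2^{-1},2^{-2},\dots\}$ and define
\[
A^S_rf(x)=\int_r^{2r}f(x-\Gamma^S(x,t))\,\frac{dt}t,\qquad M^Sf=\max_{r\in\mc R}A_r^S|f|.
\]
By \eqref{cov}, $M^S$ is bounded on every $L^p$. We must show that for $p>1$ its norm is bounded independently of $\mc R$.

We argue by induction on $\#S$, the empty set being trivial. Fix $S\neq\emptyset$, put $N=\max S$ and $S'=S\setminus\{N\}$, and assume that
\begin{equation}\label{ind}
\|M^{S'}\|_{L^q\to L^q}\lesssim1\qquad\text{for all }q>1.
\end{equation}
From now on $i,j$ range over $S$. By a \emph{gauge} we mean one of the functions
\[
a_j(x,t)=t|v_j(x,t)|,\qquad a_{ij}(x,t)=|\rho_{i+1}\cdots\rho_j|(x,t)\quad(i<j).
\]
Each gauge $a$ is nondecreasing in $t$ and has Lipschitz constant at most $1/10$ in $x$. Moreover
\begin{equation}\label{gauge}
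a(x,t/D)\le\tfrac12a(x,t)\le D^na(x,t/2),\qquad|\Gamma_N(x,t)|\le a(x,t).
\end{equation}
The last inequality holds because $|\Gamma_N|\le t|v_N|$, $t\le1$ and all $|\rho_j|\le1$.

For $m\in\Z$ put
\[
T^a_mg(x)=\sum_{r\in\mc R:\ 2^{-m}\le a(x,r)<2^{1-m}}A_r^Sg(x).
\]
By \eqref{gauge} the sum has $O(1)$ terms, so that $|T^a_mg|\lesssim M^Sg$.

\begin{lem}\label{lem:sector}
For every gauge $a$ and $1<q<\infty$ we have $\|T^a_mg\|_q\lesssim\|g\|_q$, uniformly in $m$.
\end{lem}

\begin{proof}
Let $\delta=2^{-m}$ and $z\in\R^n$. If $r$ contributes to $T_m^ag(x)$ for some $x\in B(z,\delta)$, then $r$ belongs to
\[
\mc R(z)=\{r\in\mc R:\delta/2\le a(z,r)\le3\delta\}.
\]
By \eqref{gauge}, $\#\mc R(z)\lesssim1$, and $|\Gamma_N(z,t)|\le6D^n\delta$ for $r\in\mc R(z)$ and $t\in[r,2r]$. For such $t$, the map \eqref{cov} sends $B(z,\delta)$ into $B(z-\Gamma^{S'}(z,t),C\delta)$, where $C=2+6D^n$.

Set $G(y)=\|g\|_{L^q(B(y,C\delta))}$. Minkowski's inequality and the change of variables \eqref{cov} give
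\[
\|T_m^ag\|_{L^q(B(z,\delta))}\lesssim\sum_{r\in\mc R(z)}\int_r^{2r}G(z-\Gamma^{S'}(z,t))\,\frac{dt}t\lesssim M^{S'}G(z).
\]
Take the $L^q$ norm in $z$. By Fubini's theorem and \eqref{ind},
\[
\delta^{n/q}\|T^a_mg\|_q\lesssim\|G\|_q\sim\delta^{n/q}\|g\|_q.\qedhere
\]
\end{proof}

To sum over $m$ we use the interpolation step of \cite{NSW} in the following form.

\begin{lem}\label{lem:NSW}
Let $1<p\le2$. Suppose that the linear operators $R_m$ satisfy $\|R_m\|_{L^p\to L^p}\le B$ and $\|\sup_m|R_mg_m|\|_p\le A\|\sup_m|g_m|\|_p$ for all sequences $(g_m)$. Then
\[
\Big\|\Big(\sum_m|R_mg_m|^2\Big)^{1/2}\Big\|_p\le B^{p/2}A^{1-p/2}\Big\|\Big(\sum_m|g_m|^2\Big)^{1/2}\Big\|_p.
\]
\end{lem}

\begin{proof}
For finite families, interpolate between $L^p(\ell^p)$ and $L^p(\ell^\infty)$. Then use monotone convergence.
\end{proof}

\section{Proof of Theorem \ref{thm:rough}}\label{sec:rough}

The $L^\infty$ bound is trivial, so by interpolation we may assume $1<p\le2$. Let $A<\infty$ be the norm of $M^S$ on $L^p$. We will prove
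\begin{equation}\label{self}
A\lesssim1+A^{1-p/2}.
\end{equation}
This gives $A\lesssim1$ and closes the induction.

\subsection{Preliminaries}

Let $0\le f\in C_c^\infty$. By (ii), $v_N(x,\cdot)$ vanishes either everywhere or nowhere. In the first case $M^Sf(x)=M^{S'}f(x)$, which is covered by \eqref{ind}. In the rest of the section we restrict $x$ to the second case, in which all gauges are positive.

Given $x$ and $r$, define integers $m_j$ and $m_{ij}$ by
\[
2^{-m_j}\le a_j(x,r)<2^{1-m_j},\qquad2^{-m_{ij}}\le a_{ij}(x,r)<2^{1-m_{ij}}.
\]
Since $a_{ij}=a_j/a_i$, we have $|m_{ij}-(m_j-m_i)|\le1$. We use the rescaled frequency $\zeta$ and the rescaled curve $\widetilde\Gamma$ in $\R^S$ given by
\[
\zeta_j=2^{-m_j}\xi_j,\qquad\widetilde\Gamma_j(s)=2^{m_j}\Gamma_j(x,rs),\qquad1\le s\le2.
\]
Then $|\widetilde\Gamma|\lesssim1$, and the vector $w(s)=s\widetilde\Gamma'(s)$ has monotone coordinates of constant sign, with
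\begin{equation}\label{wbox}
1\le|w_j(s)|\le4D^n.
\end{equation}
With $x$ frozen in the curve, $A_r^S$ is convolution with a positive measure $\mu_{x,r}$, whose Fourier transform is $\int_1^2e^{-i\zeta\cdot\widetilde\Gamma(s)}\,ds/s$.

Put $C_0=8nD^n$. Let $\omega\in C_c^\infty(\R\setminus\{0\})$ equal $1$ where $(4C_0)^{-1}\le|s|\le4C_0$. Let $W^{ij}_m$ and $Q^j_m$ be the multiplier operators with symbols $\omega(2^{-m}\xi_j/\xi_i)$ and $\omega(2^{-m}\xi_j)$. For a set $\mc E$ of pairs $i<j$ and $\mathbf m\in\Z^{\mc E}$, write $W^{\mc E}_{\mathbf m}=\prod_{(i,j)\in\mc E}W^{ij}_{m_{ij}}$. The empty product is the identity. Define
\begin{align*}
F&=\sum_{\mc E}\Big(\sum_{\mathbf m}|W^{\mc E}_{\mathbf m}f|^2\Big)^{1/2},\qquad
F^j_m=\sum_{\mc E}\Big(\sum_{\mathbf m}|Q^j_mW^{\mc E}_{\mathbf m}f|^2\Big)^{1/2},\\
F^{ij}_m&=\sum_{\mc E\ni(i,j)}\Big(\sum_{\mathbf m:\,m_{ij}=m}|W^{\mc E}_{\mathbf m}f|^2\Big)^{1/2}.
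\end{align*}

The Marcinkiewicz theorem \cite[Chapter IV]{St} implies that a symbol $\sigma$, smooth off the coordinate hyperplanes and satisfying $|\xi^\alpha\partial^\alpha\sigma(\xi)|\lesssim1$ for $|\alpha|\le n$, is a multiplier of $L^p$ for $1<p<\infty$. The symbols in each family above satisfy these bounds and have boundedly overlapping supports. Hence their sums with arbitrary signs satisfy the bounds too. Khintchine's inequality gives
\begin{equation}\label{LP}
\|F\|_p+\Big\|\Big(\sum_m|F_m^j|^2\Big)^{1/2}\Big\|_p+\Big\|\Big(\sum_m|F_m^{ij}|^2\Big)^{1/2}\Big\|_p\lesssim\|f\|_p.
\end{equation}

For the integers attached to $(x,r)$, set $V_{x,r}=\prod_{i<j}(I-W^{ij}_{m_{ij}})$. Expanding the product, we obtain the pointwise bounds
\begin{equation}\label{dom}
|f-V_{x,r}f|\le\sum_{i<j}F^{ij}_{m_{ij}},\qquad|V_{x,r}f|\le F,\qquad|Q^j_mV_{x,r}f|\le F^j_m.
\end{equation}

On the support of the symbol of $V_{x,r}$, any two of the numbers $|\zeta_j|$ differ by a factor of at least $2C_0$. Let $\phi\in C_c^\infty(-2,2)$ equal $1$ on $[-1,1]$, and put
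\[
\beta_j(\zeta)=\big(\phi(|\zeta|/2)-\phi(|\zeta|)\big)\prod_{i\ne j}\phi(2C_0\zeta_i/\zeta_j).
\]
This is a smooth function supported where $1/2\le|\zeta_j|\le4$ and $|\zeta_i|\le|\zeta_j|/C_0$ for $i\neq j$. Almost everywhere on the support of the symbol of $V_{x,r}$ we have
\begin{equation}\label{partition}
1=\phi(|\zeta|)+\sum_j\sum_{l\ge0}\beta_j(2^{-l}\zeta).
\end{equation}
Thus $A^S_rf(x)=\mu_{x,r}*f(x)$ splits into three parts. The stationary part comes from $f-V_{x,r}f$. The low and high frequency parts come from applying \eqref{partition} to $V_{x,r}f$.

\subsection{Stationary part}

By \eqref{dom},
\[
\max_r|\mu_{x,r}*(f-V_{x,r}f)(x)|\le\sum_{i<j}\sup_mT_m^{a_{ij}}F_m^{ij}(x).
\]
By Lemma \ref{lem:sector}, Lemma \ref{lem:NSW} and \eqref{LP}, the $L^p$ norm of this is $O(A^{1-p/2}\|f\|_p)$.

\subsection{Low frequency part}

Let $\Mstr$ be the composition of the one-dimensional Hardy--Littlewood maximal operators in the variables indexed by $S$. Since $|\widetilde\Gamma|\lesssim1$, the symbols $\phi(|\zeta|)\widehat{\mu_{x,r}}$ form a bounded set of test functions of $\zeta$. By \eqref{dom}, this part is therefore $O(\Mstr F(x))$, and its $L^p$ norm is $O(\|f\|_p)$.

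\subsection{High frequency part}

Let $\nu^{j,l}_{x,r}$ be the function on $\R^S$ with Fourier transform $\beta_j(2^{-l}\zeta)\widehat{\mu_{x,r}}$. We claim that
\begin{equation}\label{kernel}
\|\nu^{j,l}_{x,r}\|_1\lesssim2^{-l}.
\end{equation}
Let $\Omega$ be the box of vectors with the sizes \eqref{wbox} and the signs of $w(s)$. For $w\in\Omega$ and $\zeta$ in the support of $\beta_j$ we have $|\zeta\cdot w|\ge|\zeta_j|/2\ge1/4$. Put $\Lambda(\zeta,w)=i\beta_j(\zeta)/(\zeta\cdot w)$. Its inverse Fourier transform in $\zeta$ is then a bounded Lipschitz function of $w\in\Omega$ with values in $L^1$. Now
\[
\widehat{\nu^{j,l}_{x,r}}=2^{-l}\int_1^2\Lambda(2^{-l}\zeta,w(s))\,\frac{d}{ds}e^{-i\zeta\cdot\widetilde\Gamma(s)}\,ds.
\]
Replace $w$ inside $\Lambda$ by a step function with values in $\Omega$ and monotone coordinates, and sum by parts. The exponentials correspond to translations, and the total variation of the step function is $O(1)$. The resulting kernel therefore has $L^1$ norm $O(2^{-l})$. As the step functions converge to $w$, the kernels converge pointwise, and Fatou's lemma gives \eqref{kernel}.

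Define positive linear operators by
\[
R^{j,l}_mg(x)=\sum_{r\in\mc R:\ m_j(x,r)=m}|\nu^{j,l}_{x,r}|*g(x),
\]
with convolution in the variables indexed by $S$. The symbol of $Q^j_{m_j+l}$ equals $1$ on the support of $\beta_j(2^{-l}\zeta)$. By \eqref{dom}, the high frequency part is thus at most
\begin{equation}\label{high}
\sum_j\sum_{l\ge0}\sup_mR_m^{j,l}F^j_{m+l}(x).
\end{equation}

By \eqref{kernel}, $R^{j,l}_m$ has norm $O(2^{-l})$ on $L^\infty$. On the other hand,
\[
|R^{j,l}_mg|\lesssim T_m^{a_j}(\Mstr g)\lesssim M^S(\Mstr g).
\]
By Lemma \ref{lem:sector}, its norm on $L^q$ is $O(1)$ for $q=(1+p)/2$. Its norm on $L^p$ is therefore $O(2^{-cl})$. Lemma \ref{lem:NSW} and \eqref{LP} now bound the $L^p$ norm of \eqref{high} by a constant times
\[
\sum_{l\ge0}2^{-cl}A^{1-p/2}\|f\|_p.
\]
The three parts together give \eqref{self}, and Theorem \ref{thm:rough} is proved.\qed

\section{Proof of Theorem \ref{thm:sing}}\label{sec:sing}

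\subsection{Preliminaries}

Put $\ell=\|U\|_{\Lip}\le1$, so that $\ell=0$ in case (a). Let $\delta_r=\mathrm{diag}(r^{d_1},\dots,r^{d_n})$ for $r\le1$, and $\delta_r=rI$ for $r\ge1$. In both cases,
\begin{equation}\label{frames}
\|\delta_r^{-1}U(z)^{-1}(U(x)-U(x'))\delta_r\|\le\ell|x-x'|/r\qquad(r\le1).
\end{equation}
Consider the boxes $\mc B(x,r)=x+U(x)\delta_r(-1,1)^n$. If two of them have the same radius $r$ and intersect, then each lies in the box of radius $Cr$ concentric with the other. This follows from \eqref{frames} for $r\le1$, and is clear for $r\ge1$. Hence
\[
\varrho(x,y)=\inf\{r:y\in\mc B(x,r),\ x\in\mc B(y,r)\}
\]
is a quasi-metric for which Lebesgue measure is doubling.

By Christ's theorem \cite[Theorem 11]{Ch}, there are $0<\eta\le1/2$ and nested partitions $\mc D_s$ of $\R^n$, up to null sets, with the following properties. Each $Q\in\mc D_s$ contains a $\varrho$-ball of radius $c\eta^s$, has $\varrho$-diameter $O(\eta^s)$, and satisfies
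\begin{equation}\label{boundary}
|\{x\in Q:\varrho(x,Q^c)\le\tau\eta^s\}|\lesssim\tau^c|Q|\qquad(\tau>0).
\end{equation}
Let $\E_s$ be the conditional expectation on $\mc D_s$, and let $\Delta_s=\E_s-\E_{s-1}$. We use the inequalities of Doob and Burkholder: for $1<p<\infty$, a martingale, its maximal function and its square function have comparable $L^p$ norms.

By Taylor's formula,
\begin{equation}\label{taylor}
\gamma_j(x,t)=\sum_{|\beta|=d_j}c_{j\beta}(x,t)t^\beta,
\end{equation}
where the $c_{j\beta}$ satisfy (F1). In particular $\|\Gamma(\cdot,t)\|_{\Lip}\lesssim|t|$. So for small $t$ the map $x\mapsto x-\Gamma(x,t)$ is a bi-Lipschitz bijection with Jacobian $1+O(|t|)$. It moves points by $O(|t|)$ in the quasi-metric $\varrho$.

Fix a large integer $s_0$. For $s\ge s_0$, consider
\[
T_sf(x)=\int f(x-\Gamma(x,\eta^st))\varphi_s(t)\,dt,
\]
where $\varphi_s$ has compact support in $\{|t|<1\}$ and $\|\varphi_s\|_{C^1}\lesssim1$. These operators are uniformly bounded on $L^p$ for $1\le p\le\infty$.

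\subsection{A single scale estimate}

\begin{prop}\label{prop:single}
For $0\le l\le s$, the following bounds hold in the operator norm on $L^p$, $1<p<\infty$. First,
\begin{equation}\label{smooth}
\|T_s(I-\E_{s+l})\|+\|(I-\E_{s+l})T_s\|\lesssim\eta^{cl}.
\end{equation}
Second, if $\int\varphi_s=0$, then
\begin{equation}\label{cancel}
\|T_s\E_{s-l}\|+\|\E_{s-l}T_s\|\lesssim\eta^{cl}.
\end{equation}
\end{prop}

\begin{proof}
By interpolation it is enough to take $p=2$. Write $r=\eta^s$.

\emph{Step 1: rescaling.} The operators in \eqref{smooth} enlarge supports by $O(r)$ in $\varrho$. By bounded overlap we may assume that they act on a function supported in a single $Q\in\mc D_s$. Fix $z\in Q$ and change coordinates by $X(x)=z+U(z)\delta_rx$. Then $T_s$ becomes
\[
Tf(x)=\int f(x-\widetilde\gamma(x,t))\varphi_s(t)\,dt,\qquad\widetilde\gamma(x,t)=\delta_r^{-1}U(z)^{-1}\Gamma(X(x),rt).
\]
Below, $T$ is applied only to functions supported in a fixed ball. Their images are supported in a larger fixed ball $\{|x|\le R\}$.

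By \eqref{frames} and \eqref{taylor}, for $|x|\le R$ and $|t|\le1$ we have
\[
\widetilde\gamma(x,t)=P(z,t)+E(x,t),
\]
where $E$ and $\nabla_tE$ have size and Lipschitz constant $O(\ell+r)$ in $(x,t)$. Extend $E$ to all $x$ by composing with the nearest point map onto $\{|x|\le R\}$. This does not affect the action of $T$ on our functions if $R$ is large and $\ell+r$ is then taken small.

\emph{Step 2: the directions through a point.} We verify the hypothesis of Lemma \ref{lem:avg}. In its notation,
\[
q(y,t,\theta)=\nabla_t\big(\theta\cdot P(z,t)\big)+e(y,t,\theta)\qquad(|\theta|=1),
\]
where $e$ has size and Lipschitz constant $O(\ell+r)$ in $t$. By (F2), the first term is a polynomial map of supremum norm $\gtrsim1$ on the unit ball. We claim that
\begin{equation}\label{sublevel}
|\{|t|<1:|q(y,t,\theta)|\le\sigma\}|\lesssim\sigma^c\qquad(r\le\sigma\le1).
\end{equation}

In case (a) we have $e=O(r)$. The claim then follows from the fact that a polynomial of degree at most $d$ and supremum norm $1$ on the unit ball has modulus at most $\sigma$ on a subset of measure $O(\sigma^{1/d})$, see \cite[Section 2]{SW01}.

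In case (b) the first term is $w+Ht$, with $H$ symmetric and $|w|+\|H\|\gtrsim1$. Take $\ell+r$ small. If $\|H\|\le|w|/2$, then $|q|\gtrsim1$. Otherwise $H$ has a unit eigenvector $v$ whose eigenvalue has modulus $\gtrsim1$. Along each line parallel to $v$, the derivative of $v\cdot q$ has constant sign and size $\gtrsim1$. So \eqref{sublevel} holds with $c=1$.

Apply Lemma \ref{lem:avg} with $\sigma=\max(r,\tau^{1/16})$, where $0<\tau\le1$. We obtain
\begin{equation}\label{Hminus}
\|Tg\|_2\lesssim\tau^c+r^c\qquad\text{if }\|g\|_2\lesssim1\text{ and }\|g\|_{H^{-1}}\lesssim\tau.
\end{equation}

\emph{Step 3: proof of \eqref{smooth}.} In the new coordinates, the members of $\mc D_{s+l}$ that meet $\{|x|\le R\}$ have Euclidean diameter $O(\eta^l)$, by \eqref{frames}. Let $\Omega$ be their union. Write $h_\tau$ for a mollification of $h$ at scale $\tau$, with compactly supported kernel. Then
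\[
\|h-h_\tau\|_2\lesssim\tau\|h\|_{H^1},\qquad\|\nabla h_\tau\|_\infty\lesssim\tau^{-n/2}\|h\|_{H^1}.
\]
Choosing $\tau=\eta^{l/n}$, we get
\begin{equation}\label{poincare}
\|(I-\E_{s+l})h\|_{L^2(\Omega)}\lesssim\eta^{c_1l}\|h\|_{H^1}
\end{equation}
for some $c_1>0$.

Let $f$ be supported in the rescaled cube $Q$, with $\|f\|_2=1$. By \eqref{poincare} and duality, $\|(I-\E_{s+l})f\|_{H^{-1}}\lesssim\eta^{c_1l}$. Since $r\le\eta^l$, \eqref{Hminus} bounds the first term of \eqref{smooth}.

For the second term, note that $\|f-f_\tau\|_{H^{-1}}\lesssim\tau$. Also $\|Tf_\tau\|_{H^1}\lesssim\tau^{-1}$, by the chain rule and a change of variables. Hence \eqref{Hminus} and \eqref{poincare} give
\[
\|(I-\E_{s+l})Tf\|_2\lesssim\tau^c+r^c+\eta^{c_1l}\tau^{-1}.
\]
Now take $\tau=\eta^{c_1l/2}$.

\emph{Step 4: proof of \eqref{cancel}.} Return to the original coordinates. Let $Z_C$ be the set of points within $\varrho$-distance $Cr$ of the complement of their cube in $\mc D_{s-l}$. Since $T_s$ annihilates constants, for suitable $C,C'$ we have
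\[
T_s\E_{s-l}f=\one_{Z_C}T_s(\one_{Z_{C'}}\E_{s-l}f).
\]
By \eqref{boundary}, $\|\one_{Z_{C'}}\E_{s-l}f\|_2\lesssim\eta^{cl}\|f\|_2$, which bounds the first term.

The adjoint $T_s^*$ integrates along the inverse maps, with a Jacobian factor $1+O(r)$. Replacing this factor by $1$ changes the operator by $O(r)$ in norm. The same argument then applies to $T_s^*\E_{s-l}$.
\end{proof}

\subsection{The maximal operator}

Let $T_s^+$ correspond to a fixed $\varphi\ge0$ that equals $1$ on $\{|t|\le1/2\}$. For $1<p\le2$, let $A<\infty$ be the $L^p$ norm of $f\mapsto\sup_sT_s^+|f|$, with $s$ restricted to a finite set. Write
\[
T_s^+f=T_s^+\E_sf+\sum_{l=1}^sT_s^+\Delta_{s+l}f+T_s^+(I-\E_{2s})f.
\]
The first term is dominated by the Hardy--Littlewood maximal function of $\varrho$. By \eqref{smooth}, the last has $L^p$ norm $O(\eta^{cs}\|f\|_p)$, which is summable in $s$.

For the middle terms, fix $l$ and apply Lemma \ref{lem:NSW} to $R_s=T_s^+\Delta_{s+l}$ and $g_s=\Delta_{s+l}f$, where $s\ge l$. By \eqref{smooth} and Doob's inequality, its hypotheses hold with constants $O(\eta^{cl})$ and $O(A)$. Burkholder's inequality and summation in $l$ give $A\lesssim1+A^{1-p/2}$, so $A\lesssim1$.

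Since \eqref{smooth} is symmetric, the same proof applies to the adjoints. Interpolating with $L^\infty$, we conclude that
\begin{equation}\label{maxboth}
\Big\|\sup_{s\ge s_0}T_s^+|f|\Big\|_p+\Big\|\sup_{s\ge s_0}(T_s^+)^*|f|\Big\|_p\lesssim\|f\|_p\qquad(1<p\le\infty).
\end{equation}
This bounds $\mc M_{\Gamma,\varepsilon_0}$ for $\varepsilon_0=\eta^{s_0+2}$.

\subsection{The singular integral}

A smooth radial partition of unity gives $K(t)=\sum_s\eta^{-sk}\varphi_s(\eta^{-s}t)$, with $\varphi_s$ as above, supported in a fixed annulus, and with $\int\varphi_s=0$. Each truncated integral in $\mc H^*_{\Gamma,\varepsilon_0}f$ differs from a sum $\sum_{s_0<s\le s_1}T_sf$ by $O(\sup_{s\ge s_0}T_s^+|f|)$. It remains to bound the supremum of these sums over $s_1$.

Since $\sum_{-s<l\le s}\Delta_{s+l}=\E_{2s}-\E_0$, Proposition \ref{prop:single} shows that
\[
T_s=\sum_{-s<l,l'\le s}R_s^{l,l'}+O_{L^p\to L^p}(\eta^{cs}),\qquad R_s^{l,l'}=\Delta_{s+l'}T_s\Delta_{s+l}.
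\]
The errors are summable. Put $R_s^{l,l'}=0$ outside the indicated range. The same proposition gives $\|R_s^{l,l'}\|_{L^p\to L^p}\lesssim\eta^{c(|l|+|l'|)}$.

For $p\le2$, the other hypothesis of Lemma \ref{lem:NSW} holds with constant $O(1)$. This follows from Doob's inequality, \eqref{maxboth} and the bound $|T_sg|\lesssim T^+_{s-1}|g|$. Hence
\[
\Big\|\Big(\sum_s|R_s^{l,l'}g_s|^2\Big)^{1/2}\Big\|_p\lesssim\eta^{c(|l|+|l'|)}\Big\|\Big(\sum_s|g_s|^2\Big)^{1/2}\Big\|_p.
\]
The argument applies equally to the adjoints, so by duality this also holds for $2<p<\infty$.

For fixed $l,l'$, the functions $R_s^{l,l'}f$ form a martingale difference sequence in $s$. Taking $g_s=\Delta_{s+l}f$ and using the inequalities of Doob and Burkholder, we obtain
\[
\Big\|\sup_{s_1}\Big|\sum_{s_0<s\le s_1}R_s^{l,l'}f\Big|\Big\|_p\lesssim\eta^{c(|l|+|l'|)}\|f\|_p.
\]
Summation in $l$ and $l'$ completes the proof of Theorem \ref{thm:sing}.\qed

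\section{Proof of Corollary \ref{cor:tri}}\label{sec:tri}

\subsection{The upper bound}

For $f\in C_c^\infty$, each average depends continuously on the coefficients. By Fatou's lemma, the desired bound passes to almost everywhere limits of coefficients. We may therefore first assume that no $u_j$ vanishes, and write $u_j=\kappa_2\cdots\kappa_j$ with $\kappa_j$ a function of $x_1,\dots,x_{j-1}$. We may then assume that $\kappa_j\in C_c^\infty(\R^{j-1})$.

The substitution $x_j=\lambda_jx_j'$, $t=\lambda_1t'$ replaces $\kappa_j$ by
\[
\frac{\lambda_1\lambda_{j-1}}{\lambda_j}\,\kappa_j(\lambda_1x_1',\dots,\lambda_{j-1}x_{j-1}').
\]
Given $\lambda_1$, choose $\lambda_2,\dots,\lambda_n$ successively so large that these functions have supremum and Lipschitz norms at most $1$. Theorem \ref{thm:max} then bounds $\mc M_{\Gamma,\lambda_1\varepsilon_0}$, where $\varepsilon_0$ depends only on $n$. Let $\lambda_1\to\infty$.

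\subsection{The lower bound}

Let $h=\one_{[0,1/2)+\Z}$ and $f(x)=\prod_{j=2}^nh(x_j)$. Define
\[
\theta_j(x)=2^{-j}+\sum_{2\le i<j}2^{-i}h(x_i),\qquad2\le j\le n+1.
\]
For $j\le n$ we have $\theta_{n+1}>\theta_j$ if $h(x_j)=1$, and $\theta_{n+1}<\theta_j$ if $h(x_j)=0$. For large $R$, take $u_j=R^{j\theta_j}$, which depends only on $x_1,\dots,x_{j-1}$. Consider the average at scale $\varepsilon(x)=R^{-\theta_{n+1}(x)}$.

As $R\to\infty$, the number $u_j\varepsilon^j$ tends to $0$ if $h(x_j)=1$, and to $\infty$ otherwise. Let $J=\{j\ge2:h(x_j)=0\}$. By van der Corput's lemma and Weyl's criterion, the curve $(u_j\varepsilon^js^j)_{j\in J}$, $|s|<1$, equidistributes in $(\R/\Z)^J$. Thus
\[
\liminf_{R\to\infty}\mc M_{\Gamma,\infty}f(x)\ge2^{-\#J}\qquad\text{for almost every }x.
\]
The mean of $2^{-p\#J}$ over a period is $((1+2^{-p})/2)^{n-1}$, while that of $f^p$ is $2^{-(n-1)}$. Apply Fatou's lemma, fix a large $R$, and restrict $f$ to a cube of side tending to infinity. This gives the stated lower bound.\qed

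\appendix
\section{An averaging lemma}\label{app}

Let $\widetilde\gamma(x,t)\in\R^n$ be defined for $x\in\R^n$ and for $t$ in the open unit ball of $\R^k$. Assume that $\|\widetilde\gamma(\cdot,t)\|_{\Lip}\le1/2$, and that $\nabla_t\widetilde\gamma$ is bounded and Lipschitz in $(x,t)$. Then $\Phi_t(x)=x-\widetilde\gamma(x,t)$ is a bi-Lipschitz bijection, and the vector fields
\[
b_i(y,t)=(\partial_{t_i}\widetilde\gamma)(\Phi_t^{-1}y,t),\qquad1\le i\le k,
\]
are bounded and Lipschitz in $(y,t)$. Put $q(y,t,\xi)=(\xi\cdot b_i(y,t))_{i=1}^k$. For $\varphi\in C_c^1(\{|t|<1\})$, let $Tf(x)=\int f(\Phi_tx)\varphi(t)\,dt$.

\begin{lem}\label{lem:avg}
Let $0<\sigma\le1$ and $\nu>0$. Suppose that for all $y\in\R^n$ and all unit vectors $\theta$,
\[
|\{|t|<1:|q(y,t,\theta)|\le\sigma\}|\le\nu^2.
\]
Then
\[
\|Tf\|_2\lesssim(\nu+\sigma)\|f\|_2+\sigma^{-8}\|f\|_{H^{-1}}.
\]
The constant depends only on $n$, $k$, $\|\varphi\|_{C^1}$ and the bounds for $\nabla_t\widetilde\gamma$.
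\end{lem}

\begin{proof}
We may take $f\in C_c^\infty$. Let $(\chi_Q)$ be a smooth partition of unity adapted to a grid of cubes $Q$ with side $\sigma^3$ and centers $y_Q$. Let $\widetilde\chi_Q$ be a bump at the same scale that equals $1$ on the support of $\chi_Q$. For $f_Q=\chi_Qf$ we have
\begin{equation}\label{local}
\sum_Q\|f_Q\|_2^2\lesssim\|f\|_2^2,\qquad\sum_Q\|f_Q\|_{H^{-1}}^2\lesssim\sigma^{-6}\|f\|_{H^{-1}}^2.
\end{equation}
The second bound is dual to $\|\sum_Q\chi_Qh_Q\|_{H^1}^2\lesssim\sigma^{-6}\sum_Q\|h_Q\|_{H^1}^2$.

Write $q=q(y_Q,t,\xi)$ and $\langle\xi\rangle^2=1+|\xi|^2$. Define $g_{Q,t}$, with values in $\mathbb C^k$, and $h_{Q,t}$ by
\[
\widehat{g_{Q,t}}=\frac{-iq}{|q|^2+\sigma^4\langle\xi\rangle^2}\,\widehat{f_Q},\qquad
\widehat{h_{Q,t}}=\frac{\sigma^4\langle\xi\rangle^2}{|q|^2+\sigma^4\langle\xi\rangle^2}\,\widehat{f_Q}.
\]
Then $f_Q=\sum_ib_i(y_Q,t)\cdot\nabla g^i_{Q,t}+h_{Q,t}$. By Plancherel's theorem,
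\begin{gather*}
\|\nabla g_{Q,t}\|_2\lesssim\sigma^{-2}\|f_Q\|_2,\\
\|g_{Q,t}\|_2+\sigma^2\|\nabla_tg_{Q,t}\|_2\lesssim\sigma^{-2}\|f_Q\|_{H^{-1}}.
\end{gather*}
The multiplier defining $h_{Q,t}$ is at most $1$. It is at most $2\sigma^2$ when $|\xi|\ge1$ and $|q|>\sigma|\xi|$. Integrating first in $t$ and using the hypothesis, we get
\begin{equation}\label{hbound}
\int_{|t|<1}\|h_{Q,t}\|_2^2\,dt\lesssim(\nu^2+\sigma^4)\|f_Q\|_2^2+\|f_Q\|_{H^{-1}}^2.
\end{equation}

Put $G_t=\sum_Q\widetilde\chi_Qg_{Q,t}$. Multiplying the identity for $f_Q$ by $\widetilde\chi_Q$ and summing gives
\[
f=\sum_ib_i(\cdot,t)\cdot\nabla G_t^i+E_t,
\]
where
\[
E_t=\sum_Q\widetilde\chi_Qh_{Q,t}+\sum_{Q,i}\Big(\widetilde\chi_Q\big(b_i(y_Q,t)-b_i(\cdot,t)\big)\cdot\nabla g^i_{Q,t}-\big(b_i(\cdot,t)\cdot\nabla\widetilde\chi_Q\big)g^i_{Q,t}\Big).
\]
On the support of $\widetilde\chi_Q$ we have $|b_i(y_Q,t)-b_i(y,t)|\lesssim\sigma^3$ and $|\nabla\widetilde\chi_Q|\lesssim\sigma^{-3}$. These supports have bounded overlap, so \eqref{local} and \eqref{hbound} yield
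\begin{equation}\label{errors}
\int_{|t|<1}\big(\|E_t\|_2+\|G_t\|_2+\|\nabla_tG_t\|_2\big)\,dt\lesssim(\nu+\sigma)\|f\|_2+\sigma^{-8}\|f\|_{H^{-1}}.
\end{equation}

Finally, the chain rule gives
\[
\big(b_i(\cdot,t)\cdot\nabla G_t^i\big)(\Phi_tx)=(\partial_{t_i}G_t^i)(\Phi_tx)-\partial_{t_i}\big[G_t^i(\Phi_tx)\big].
\]
After an integration by parts in $t$,
\[
Tf(x)=\int\Big(\varphi(t)E_t+\sum_i\partial_{t_i}\big(\varphi(t)G_t^i\big)\Big)(\Phi_tx)\,dt.
\]
The lemma follows from Minkowski's inequality, the change of variables $y=\Phi_tx$ and \eqref{errors}.
\end{proof}

\end{document}
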